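\documentclass{amsart}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Hent}{\operatorname{H}}
\newcommand{\II}{\operatorname{I}}
\newcommand{\Alt}{\operatorname{Alt}}
\newcommand{\supp}{\operatorname{supp}}

\title[Small Entropy Doubling and Virtual Nilpotence]{A Short Proof that Small Entropy Doubling Implies Virtual Nilpotence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Blachar showed that a group is virtually nilpotent if a finitely supported, symmetric, generating measure $\mu$ on it satisfies
\[
\Hent(\mu^{*2n})\le\Hent(\mu^{*n})+\log K
\]
for one $n$ that is large in terms of $K$ and the smallest atom of $\mu$. We give a short proof, whose only non-elementary input is the Breuillard--Green--Tao theorem. The required approximate group is defined by an explicit formula, and its powers are estimated by Jensen's inequality. No form of the Balog--Szemer\'edi--Gowers theorem is used.

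The original statement also bounds the order of a certain finite subgroup in terms of $K$ alone. We show that this clause is false, and replace it by a bound that is sharp up to a constant factor.
\end{abstract}

\maketitle

\section{Introduction}

By Gromov's theorem \cite{Gromov81}, a finitely generated group whose balls grow polynomially has a nilpotent subgroup of finite index. The structure theory of approximate groups, due to Breuillard, Green and Tao \cite{BGT12}, gives the same conclusion from information at a single scale: it is enough that two balls, of radii $n$ and $2n$ with $n$ large, have comparable size (see also \cite{BT16}).

Blachar \cite{Blachar26} recently found the counterpart of this fact for random walks. The ball of radius $n$ is replaced by the law $\mu^{*n}$ of the walk at time $n$, and the logarithm of its size by the \textbf{entropy} $\Hent(\mu^{*n})$, where $\Hent(\nu)=-\sum_g\nu(g)\log\nu(g)$. Most of the work in that proof, which is the only one we know of, goes into passing from entropy to an approximate group. The purpose of this note is to make that passage directly.

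\subsection{Main result}

Call a probability measure $\mu$ on a group \textbf{admissible} if it is symmetric and its support is a finite generating set. Its smallest non-zero value is denoted by $\mu_{\min}$.

\begin{thm}\label{thm:main}
For every $K\ge1$ there is $C=C(K)\ge1$ with the following property. Let $\mu$ be an admissible measure on a group $G$, and suppose that
\begin{equation}\label{eq:doubling}
\Hent(\mu^{*2n})\le\Hent(\mu^{*n})+\log K
\end{equation}
for some $n\ge C/\mu_{\min}$. Then there are subgroups $N\trianglelefteq G_0\le G$ such that:
\begin{enumerate}
\item $[G:G_0]\le C$;
\item $G_0/N$ is nilpotent, of rank and class at most $C$;
\item $N$ is finite, and $|N|\le 2^8K^{32}\exp\Hent(\mu^{*n})$.
\end{enumerate}
Consequently $G$ is virtually nilpotent.
\end{thm}

For measures with $\mu_{\min}\ge p$, this gives \cite[Theorem 1.1]{Blachar26} with the threshold $n_0(K,p)=\lceil C/p\rceil$ and with an index bound that does not involve $p$. There is one exception: that theorem also asserts $|N|=O_K(1)$. The argument in \cite{Blachar26} yields only that $N$ is finite, and the stronger assertion is false.

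\begin{rem}\label{rem:counterexample}
The order of $N$ cannot be bounded in terms of $K$ and $p$, even if the threshold, index, rank and class may depend on both. Fix $K>1$ and $p=1/4$. Let $G$ be the alternating group $\Alt(d)$ with $d\ge5$, and let $\mu$ be uniform on $\{a^{\pm1},b^{\pm1}\}$ for a generating pair $a,b$. The sequence $\Hent(\mu^{*n})$ is non-decreasing and bounded, so \eqref{eq:doubling} holds for all large $n$. Every proper subgroup of $G$ has index at least $d$, so $G_0=G$ once $d$ exceeds the bound on the index. As $G$ is simple and not nilpotent, $N=G$. Thus $|N|=d!/2$ is unbounded.

In this example $|N|\ge\exp\Hent(\mu^{*n})$, so the bound in (3) is optimal apart from the factor $2^8K^{32}$.
\end{rem}

\begin{rem}
Part (1) does not conflict with the examples in \cite[Remark 1.2]{Blachar26}. There $n$ is fixed while $\mu_{\min}\to0$, so $n$ falls below the threshold. We do not treat the separate theorem of \cite{Blachar26} on vertex-transitive graphs.
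\end{rem}

\subsection{An application}

Since the threshold depends only on the product $n\mu_{\min}$, the entropy gap of \cite[Corollary 1.5]{Blachar26} can be stated uniformly over all admissible measures.

\begin{cor}\label{cor:gap}
For every $D>0$ there is $t_0=t_0(D)$ such that, if $\mu$ is an admissible measure on a group that is not virtually nilpotent, then
\[
\Hent(\mu^{*n})\ge D\log(n\mu_{\min})\qquad\text{whenever } n\mu_{\min}\ge t_0.
\]
\end{cor}

\subsection*{Proof sketch and structure of the paper}

We keep the outline of \cite{Blachar26}: find an approximate group that carries a fixed share of $\nu=\mu^{*n}$, apply the Breuillard--Green--Tao theorem, and bound the index of the resulting subgroup.

In \cite{Blachar26} the first step has four stages. Following Tao \cite[Proposition 5.2]{Tao10}, one finds a set on which $\nu$ is roughly constant, and then shows that this set has large multiplicative energy. The non-commutative Balog--Szemer\'edi--Gowers theorem \cite[Theorem 5.2]{Tao08} gives two subsets with a small product, and \cite[Theorem 4.6]{Tao08} turns these into an approximate group.

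We replace all four stages by one definition. With $X,Y$ independent of law $\nu$, put
\[
w(g)=\exp\bigl(\Hent(\nu)+\E\log\nu^{*3}(XgY)\bigr),
\qquad A=\{g: w(g)\ge 1/(2K^4)\}.
\]
Markov's inequality gives $\nu(A)\ge1/2$, and Jensen's inequality shows that each power $A^k$ has size comparable to $e^{\Hent(\nu)}$. Hence $A^2$ is an approximate group.

The closest precedent for this construction is the proof of \cite[Proposition 1.2]{GMT25} by Green, Manners and Tao. Working in an abelian group, they take a sublevel set of a Kullback--Leibler divergence, bound its mass by Markov's inequality, and bound its difference set by a form of Ruzsa's entropy triangle inequality \cite{Ruzsa09}. The idea of using such a level set is theirs. In a general group, however, a bound on $AA^{-1}$ does not control longer products. Our modification is to randomize on both sides of $g$, which gives a pointwise triangle inequality that can be iterated (Lemma \ref{lem:weights}(2)). For sets, the use of two-sided products $AaA$ to control tripling goes back to \cite{Tao08}.

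For the index, \cite{Blachar26} relies on a theorem of Tointon \cite[Theorem 1.11]{Tointon20}. A crude form of that theorem is enough, and we prove it by a standard spectral estimate.

Section \ref{sec:entropy} records two classical entropy inequalities. The approximate group is constructed in Section \ref{sec:approx}, and Section \ref{sec:proof} contains the proofs of Theorem \ref{thm:main} and Corollary \ref{cor:gap}.

\subsection*{Notations}

Logarithms are natural, with $\log0=-\infty$ and $e^{-\infty}=0$. All random variables take finitely many values, so expectations are finite sums over the values of positive probability. The set of products of $k$ elements of $A$ is $A^k$. The rank of a group is the least size of a generating set.

\section{Entropy inequalities}\label{sec:entropy}

The first inequality below is Gibbs' inequality. The second is a case of the concavity of entropy along a random walk \cite{KV83}.

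\begin{lem}\label{lem:entropy}
Let $\nu$ be a finitely supported probability measure on a group $G$, and let $Z$ have law $\nu$. For every summable $f\colon G\to[0,\infty)$,
\begin{equation}\label{eq:gibbs}
\log\sum_{z\in G}f(z)\ge\Hent(\nu)+\E\log f(Z).
\end{equation}
Moreover,
\begin{equation}\label{eq:concave}
\Hent(\nu^{*3})-\Hent(\nu^{*2})\le\Hent(\nu^{*2})-\Hent(\nu).
\end{equation}
\end{lem}

\begin{proof}
We have $\sum_zf(z)\ge\E[f(Z)/\nu(Z)]$, and \eqref{eq:gibbs} follows by concavity of the logarithm. If $X,Y,Z$ are independent of law $\nu$, the two sides of \eqref{eq:concave} are the mutual informations $\II(X;XYZ)$ and $\II(X;XY)$. So \eqref{eq:concave} is the data processing inequality for the Markov chain $X\to XY\to XYZ$.
\end{proof}

\section{Approximate groups from small entropy doubling}\label{sec:approx}

As in \cite{BGT12}, a \textbf{$\kappa$-approximate group} is a finite symmetric set $B$ containing the identity, such that $B^2\subseteq TB$ for some symmetric $T\subseteq B^3$ with $|T|\le\kappa$.

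\begin{prop}\label{prop:approx}
Let $K\ge1$, and let $\nu$ be a finitely supported symmetric probability measure on a group $G$ with $\Hent(\nu*\nu)\le\Hent(\nu)+\log K$. Put $h=\Hent(\nu)$ and $L=2K^4$. Then there is a finite symmetric set $A\subseteq G$ with
\[
\nu(A)\ge\tfrac12,\qquad |A|\ge L^{-1}e^h,\qquad |A^k|\le L^ke^h\quad(k\ge1),
\]
and $A^2$ is a $2L^6$-approximate group.
\end{prop}

For the rest of the section, $\nu$ is as in the proposition, $\rho=\nu^{*3}$, and $X,Y,Z$ are independent of law $\nu$. For $k\ge1$ and $g\in G$, define
\[
w_k(g)=\exp\bigl(h+\E\log\rho^{*k}(XgY)\bigr),\qquad w=w_1.
\]

\begin{lem}\label{lem:weights}
For all $k\ge1$ and $a,b\in G$:
\begin{enumerate}
\item $\sum_{g}w_k(g)\le e^h$;
\item $w_{k+1}(ab)\ge w_k(a)\,w(b)$;
\item $w(a^{-1})=w(a)\le1$;
\item $\E\log w(Z)\ge-2\log K$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Jensen's inequality gives $w_k(g)\le e^h\,\E\rho^{*k}(XgY)$. Now sum over $g$, using $\sum_g\rho^{*k}(xgy)=1$ for all $x,y\in G$.

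(2) For fixed $x,y\in G$ we have
\[
\rho^{*(k+1)}(xaby)=\sum_{z\in G}\rho^{*k}(xaz)\,\rho(z^{-1}by).
\]
Hence, by \eqref{eq:gibbs},
\[
h+\log\rho^{*(k+1)}(xaby)\ge\bigl(h+\E\log\rho^{*k}(xaZ)\bigr)+\bigl(h+\E\log\rho(Z^{-1}by)\bigr).
\]
Average over independent $x,y$ of law $\nu$. Since $Z^{-1}$ also has law $\nu$, the result is $\log w_{k+1}(ab)\ge\log w_k(a)+\log w(b)$.

(3) The measure $\rho$ is symmetric, and $(XaY)^{-1}$ has the same law as $Xa^{-1}Y$. Thus $w(a^{-1})=w(a)$. Next, \eqref{eq:gibbs} with $f(z)=\rho(xaz)$ reads $0\ge h+\E\log\rho(xaZ)$. Averaging over $x$ of law $\nu$ gives $\log w(a)\le0$.

(4) The product $XZY$ has law $\rho$, so $\E\log w(Z)=h-\Hent(\rho)$. By \eqref{eq:concave} and the hypothesis, $\Hent(\rho)\le h+2\log K$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:approx}]
The labels (1)--(4) in this proof refer to the parts of Lemma \ref{lem:weights}. Let
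\[
A=\{g\in G: w(g)\ge L^{-1}\},
\]
which is symmetric by part (3). By part (2) and induction, $w_k\ge L^{-k}$ on $A^k$. Part (1) then gives $|A^k|\le L^ke^h$.

By parts (3) and (4), the random variable $-\log w(Z)$ is non-negative and has mean at most $2\log K\le\frac12\log L$. Markov's inequality gives $\nu(A)\ge\frac12$.

To bound $|A|$ from below, we estimate $\sum_gw(g)^2$ in two ways:
\[
\frac{2e^h}{L}=\frac{e^h}{K^4}\le\sum_gw(g)^2\le|A|+\frac1L\sum_{g\notin A}w(g)\le|A|+\frac{e^h}{L}.
\]
The first inequality is Gibbs' inequality for $f=w^2$, combined with part (4). The other two use parts (3) and (1). Thus $|A|\ge L^{-1}e^h$.

The last assertion is Ruzsa's covering argument \cite{Ruzsa99}. Take a maximal set $T\subseteq A^4$ for which the translates $tA$, $t\in T$, are disjoint. Then $|T|\le|A^5|/|A|\le L^6$, and maximality gives $A^4\subseteq TAA^{-1}=TA^2$. The set $A^2$ is symmetric and contains the identity, and $T\cup T^{-1}\subseteq A^4\subseteq A^6$. So $A^2$ is a $2L^6$-approximate group.
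\end{proof}

\section{Proof of the main result}\label{sec:proof}

We use the structure theorem for approximate groups in the following form.

\begin{thm}[Breuillard--Green--Tao {\cite[Theorem 1.6]{BGT12}}]\label{thm:BGT}
For every $\kappa\ge1$ there is a positive integer $m=m(\kappa)$ with the following property. If $B$ is a $\kappa$-approximate group in a group $G$, then there are subgroups $N\trianglelefteq G_0\le G$ such that $N\subseteq B^4$, the quotient $G_0/N$ is nilpotent of rank and class at most $m$, and $B$ is covered by at most $m$ left cosets of $G_0$.
\end{thm}

It remains to see that a long walk can give substantial mass to a coset only when there are few cosets.

\begin{lem}\label{lem:index}
Let $\mu$ be an admissible measure on $G$, let $G_0\le G$, and let $M,n$ be positive integers with $n\mu_{\min}\ge M^4$. If $\mu^{*n}(xG_0)\ge4/M$ for some $x\in G$, then $[G:G_0]<M$.
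\end{lem}

\begin{proof}
The operator $Pf(v)=\sum_s\mu(s)f(s^{-1}v)$ is a self-adjoint contraction of $\ell^2(G/G_0)$. Let $\delta$ be the indicator of the point $G_0\in G/G_0$, and put $u=(I+P)P^n\delta$. Then $u(v)=\mu^{*n}(v)+\mu^{*(n+1)}(v)$ for each coset $v$, so $u\ge0$ and $\sum_vu(v)=2$. By the spectral theorem,
\begin{align*}
\frac12\sum_{s,v}\mu(s)\bigl(u(sv)-u(v)\bigr)^2&=\langle(I-P)u,u\rangle\\
&\le\max_{|t|\le1}\,(1+t)(1-t^2)t^{2n}\le\frac2n.
\end{align*}
The last step uses $n\tau^n(1-\tau)\le(1+\tau+\dots+\tau^{n-1})(1-\tau)\le1$ for $\tau=t^2$. Keeping a single term of the sum, we find
\[
|u(sv)-u(v)|\le\frac{2}{\sqrt{n\mu_{\min}}}\le\frac2{M^2}\qquad(s\in\supp\mu,\ v\in G/G_0).
\]

The graph on $G/G_0$ with edges $\{v,sv\}$, $s\in\supp\mu$, is connected. If it had at least $M$ vertices, then at least $M$ of them would lie at distance less than $M$ from $xG_0$. Each of these would satisfy $u(v)>4/M-M\cdot2/M^2=2/M$, contradicting $\sum_vu(v)=2$.
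\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Put $L=2K^4$, take $m=m(2L^6)$ from Theorem \ref{thm:BGT}, and set $C=(8m)^4$. Let $A$ be the set given by Proposition \ref{prop:approx} for $\nu=\mu^{*n}$. Theorem \ref{thm:BGT}, applied to $B=A^2$, gives $N\trianglelefteq G_0\le G$ with $G_0/N$ nilpotent of rank and class at most $m$, and with
\[
|N|\le|A^8|\le L^8e^{\Hent(\nu)}=2^8K^{32}\exp\Hent(\mu^{*n}).
\]
For any $a\in A$ we have $A\subseteq a^{-1}B$, so $A$ is covered by at most $m$ left cosets of $G_0$. Since $\nu(A)\ge1/2$, one of them has $\nu$-measure at least $1/(2m)$. Lemma \ref{lem:index} with $M=8m$ now gives $[G:G_0]<8m\le C$.

Finally, as $N$ is finite and normal in $G_0$, its centralizer in $G_0$ has finite index. This centralizer is a central extension of a subgroup of $G_0/N$, and so is nilpotent. Hence $G$ is virtually nilpotent.
\end{proof}

The application follows by summing over dyadic scales, as in \cite{Blachar26}.

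\begin{proof}[Proof of Corollary \ref{cor:gap}]
Take $K=4^D$, $C=C(K)$ and $t_0=16C^2$, and suppose that $t=n\mu_{\min}\ge t_0$. Let $r=\lceil C/\mu_{\min}\rceil$, so that $r\le2C/\mu_{\min}\le n$. If $j$ is the largest integer with $2^jr\le n$, then $2^j>n/(2r)\ge t/(4C)\ge\sqrt t$. By Theorem \ref{thm:main}, inequality \eqref{eq:doubling} fails at each of the times $r,2r,\dots,2^{j-1}r$. Therefore
\[
\Hent(\mu^{*n})\ge\Hent(\mu^{*2^jr})\ge j\log K=2D\log 2^j\ge D\log t.\qedhere
\]
\end{proof}

\end{document}
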